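\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exem}[theo]{Example}
\newtheorem{exems}[theo]{Examples}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ssm}{\smallsetminus}
\renewcommand{\d}{\mathbf{d}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Gl}{Gl}
\DeclareMathOperator{\PGl}{PGl}
\DeclareMathOperator{\Sl}{Sl}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
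\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\tr}{trace}

\title{A finiteness theorem for reductive linear free divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The irreducible reductive linear free divisors form four castling classes, by the classification of Sato and Kimura. We prove that, for every $k$, the reductive linear free divisors with $k$ irreducible components form finitely many classes under castling and dualization of irreducible summands. Each class contains a representation whose dimension is bounded by a polynomial in $k$. The same holds for all linear actions of semisimple groups on products of $k$ projective spaces with finite generic isotropy and a given number of moduli. The proof uses no classification of prehomogeneous vector spaces.

For quivers, we characterize the real Schur roots with reduced discriminant in terms of finite posets, and deduce that castling alone leaves finitely many classes. We also attach a reductive linear free divisor to every distinguished nilpotent orbit.
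\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a finite dimensional complex vector space and $D\subseteq V$ a reduced hypersurface. Following K.~Saito \cite{Sai80}, we write $\Der(-\log D)$ for the module of vector fields tangent to $D$. We write $G_D^\circ$ for the identity component of the group of linear automorphisms of $V$ that preserve $D$.

\begin{defi}
$D$ is a \emph{linear free divisor} if $\Der(-\log D)$ has a basis of linear vector fields. It is \emph{reductive} if, in addition, $G_D^\circ$ is a reductive group.
\end{defi}

The complement of a linear free divisor is an orbit of $G_D^\circ$ with finite isotropy. Conversely, let a connected algebraic subgroup of $\Gl(V)$ of dimension $\dim V$ have an open orbit, and let $A_1,A_2,\dots$ be a basis of its Lie algebra. If the \emph{discriminant determinant} $\Delta(v)=\det(A_1v,A_2v,\dots)$ is reduced, then it defines a linear free divisor \cite[Lem.~2.3, 2.4]{GMNS09}. The reductive ones are those for which Granger, Mond, Nieto-Reyes and Schulze proved the global logarithmic comparison theorem \cite[Thm.~1.6]{GMNS09}.

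\begin{exems}\
\begin{enumerate}
\item Up to castling there are four irreducible reductive linear free divisors. They lie in $\CC$, $\Sym^3\CC^2$, $\Sym^2\CC^3\otimes\CC^2$ and $\Lambda^2\CC^5\otimes\CC^4$. This is deduced in \cite[Thm.~2.11]{GMS11} from the tables of Sato and Kimura \cite{SK77}.
\item Many discriminants in representation spaces of quivers are reductive linear free divisors, among them those of all roots of Dynkin quivers \cite{BM06}. They are almost never irreducible.
\end{enumerate}
\end{exems}

Which representations carry a linear free divisor? The question is raised in \cite[\S2]{GMNS09}, and it is the first of the two main questions of \cite{GMS11}. The tables of \cite{SK77} settle only the irreducible case, and it is pointed out in \cite[\S1]{GMNS09} that the reducible case contains much of the representation theory of quivers. Reducible prehomogeneous spaces have been tabulated under restrictions on the number of simple factors or of orbits, see \cite[Ch.~7]{Kim03}, and those with finite isotropy are studied in \cite{BG16,BGM17}. We know of no earlier result that bounds the possibilities for an arbitrary reductive group and a given number of components. To state ours, we need the following notions.

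\begin{defi}\label{pair}
A \emph{pair} $(S,V)$ consists of a simply connected semisimple group $S$ and a representation $V=V_1\oplus\dots\oplus V_k$, decomposed into irreducible summands. The group $G=S\times(\CC^*)^k$ acts on $V$, the $j$th factor $\CC^*$ scaling $V_j$. The \emph{dimension} of the pair is $\dim V$, and its \emph{index} is $p=\dim V-\dim G$. We consider two operations on pairs.
\begin{enumerate}
\item \emph{Dualization} replaces one summand $V_j$ by $V_j^*$.
\item \emph{Castling} applies if $S=S'\times\Sl(W)$ and $V=\Hom(W,M)\oplus R$, where $M$ and $R$ are sums of irreducible $S'$-modules and $1\le\dim W\le\dim M$. It yields
\[
\bigl(S'\times\Sl(W'),\ \Hom(M,W')\oplus R\bigr),\qquad\dim W'=\dim M-\dim W.
\]
It is \emph{proper} if $W'\neq0$. If $W'=0$, we require $M$ to be irreducible, and one summand disappears.
\end{enumerate}
Pairs linked by a chain of these operations and isomorphisms are \emph{equivalent}.
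\end{defi}

A reductive linear free divisor with $k$ irreducible components determines a pair of index $0$ with $k$ summands (Lemma~\ref{sat}). Our main result is the following.

\begin{theo}\label{main}
There is an absolute constant $c$ such that the pair of every reductive linear free divisor with $k$ irreducible components is equivalent to a pair of dimension at most $(k+2)^c$. For each $k$, these divisors therefore fall into finitely many equivalence classes.
\end{theo}

\begin{coro}\label{cor}
Let $D$ be a reductive linear free divisor with $k$ irreducible components. Then the simple factors of $G_D^\circ$ that are not of type $A$ have total dimension at most $(k+2)^c$. The order of the isotropy group of a point of $V\ssm D$ is bounded in terms of $k$ alone.
\end{coro}

The bound must grow at least quadratically in $k$ (Example~\ref{so}). Theorem~\ref{main} is the case $p=0$ of a statement that does not require an open orbit.

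\begin{theo}\label{general}
There is an absolute constant $c$ with the following property. Let $(S,V)$ be a pair with $k$ summands and index $p$, such that $S$ acts on $\PP(V_1)\times\dots\times\PP(V_k)$ with finite generic isotropy. Then dualizations and castlings, none of which raises the dimension, lead to a pair of dimension at most $(k+p+2)^c$. For given $k$ and $p$ there are finitely many equivalence classes of such pairs.
\end{theo}

Two finiteness phenomena are known in special cases. For $k=1$ and $p=0$ there is the list of Sato and Kimura. For quivers, a root can be reflected to a simple root or into Kac's fundamental region \cite{Kac80}, and the fundamental roots of a given index are essentially finite in number, by work of Oshima and Hiroe \cite{Osh08,HO13}. Theorem~\ref{general} extends both phenomena to arbitrary semisimple groups and arbitrary summands.

Dualization can destroy the open orbit, so the proof cannot work within prehomogeneous spaces. Instead we follow a point of $V\oplus V^*$ with finite isotropy and central moment. Such a point survives both operations, by the construction behind the reflection functors of Crawley-Boevey and Holland \cite{CBH98}. This is done in Sections~\ref{s2} and~\ref{s3}. In Section~\ref{s4} we show that the very large simple factors of a pair that cannot be reduced further would have to form an affine diagram, and we rule out each such diagram.

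For quivers we can say more. Buchweitz and Mond \cite[\S8]{BM06} raised the problem of deciding which real Schur roots give linear free divisors, with preprojective and preinjective roots in mind. Section~\ref{s5} contains the following criterion, valid for all real Schur roots, and its consequence.

\begin{theo}\label{poset}
Let $Q$ be a connected quiver with $k+1$ vertices and no oriented cycles. Let $\d$ be a sincere real Schur root and $T$ the general representation in $\Rep(Q,\d)$. The discriminant determinant is reduced if and only if $T$ has subrepresentations $B_1,\dots,B_k$ such that $T\oplus B_1\oplus\dots\oplus B_k$ is a basic tilting module and $\dim\Hom(B_i,T)=1$ for all $i$. The endomorphism algebra of this tilting module is then the incidence algebra of the poset $\{B_1,\dots,B_k,T\}$, ordered by inclusion.
\end{theo}

\begin{theo}\label{quiver}
For each $k$, the linear free divisors with $k$ irreducible components that arise from real Schur roots fall into finitely many classes under proper castling alone.
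\end{theo}

Section~\ref{s6} gives examples that do not come from quivers.

Theorem~\ref{main} does not list the classes, and we have not computed $c$. Proper castling preserves linear freeness \cite[Prop.~2.10]{GMS11}, but dualization need not \cite[Ex.~5.3, 5.4]{GMNS09}. So a chain linking two equivalent divisors may pass through pairs that define no linear free divisor. We do not know whether Theorem~\ref{quiver} holds for all reductive linear free divisors.

\section{Linear free divisors and the moment map}\label{s2}

For a pair $(S,V)$, let $\overline G$ be the image of $G$ in $\Gl(V)$. The next lemma is \cite[Lem.~2.6, Thm.~2.7]{GMS11}. We recall its short proof.

\begin{lemm}\label{sat}
Let $D\subseteq V$ be a reductive linear free divisor with $k$ irreducible components, and let $S$ be the universal cover of the derived group of $G_D^\circ$. Then $V$ is a sum of $k$ irreducible $G_D^\circ$-modules. These make $(S,V)$ a pair of index $0$ with $\overline G=G_D^\circ$ and finite generic isotropy.
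\end{lemm}

\begin{proof}
Decompose $V$ into $\ell$ irreducible $G_D^\circ$-modules. The torus $(\CC^*)^\ell$ that scales them commutes with $G_D^\circ$. So it preserves the open orbit and lies in $G_D^\circ$. By Schur's lemma it is the connected centre. Hence the summands are irreducible for $S$, and $\ell=\dim H^1(G_D^\circ;\CC)$. By \cite[Prop.~2.5]{GMNS09} this equals $\dim H^1(V\ssm D;\CC)=k$.
\end{proof}

The \emph{moment map} of a pair is
\[
\mu\colon V\oplus V^*\to\mathfrak g^*,\qquad\mu(v,\xi)(A)=\xi(Av).
\]
Its components along $(\CC^*)^k$ are the numbers $s_j=\xi_j(v_j)$.

\begin{defi}
A point $(v,\xi)$ is \emph{admissible} if
\begin{enumerate}
\item its isotropy group in $G$ is finite,
\item $\mu(v,\xi)$ vanishes on the Lie algebra $\mathfrak s$ of $S$, and
\item $s_1,\dots,s_k$ are linearly independent over $\QQ$.
\end{enumerate}
A pair is \emph{admissible} if it has an admissible point.
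\end{defi}

\begin{lemm}\label{exists}
If $v\in V$ has finite isotropy in $G$, then some $(v,\xi)$ is admissible. If $p=0$, then $(v,\xi)$ and $v$ have the same isotropy group.
\end{lemm}

\begin{proof}
The map $\xi\mapsto\mu(v,\xi)$ is the transpose of the injection $A\mapsto Av$, so it is onto. If $p=0$, it is bijective. Since $\mu(v,\xi)$ is fixed by $G$, the isotropy group of $v$ then fixes $\xi$.
\end{proof}

For $I\subseteq\{1,\dots,k\}$ put $V_I=\bigoplus_{j\in I}V_j$. Let $S_I$ be the product of the simple factors that act nontrivially on $V_I$. Let $S^I$ be the product of those that act trivially on all other summands.

\begin{lemm}\label{sub}
For an admissible pair and every $I$,
\[
\dim S^I+|I|\ \le\ \dim V_I\ \le\ \dim S_I+|I|+p.
\]
\end{lemm}

\begin{proof}
The group $S^I\times(\CC^*)^I$ moves only the component $z\in V_I\oplus V_I^*$ of an admissible point, so $z$ has finite isotropy in it. The symplectic pairing of tangent vectors $Az$ and $Bz$ to the orbit is $\pm\mu([A,B])=0$. The orbit is therefore isotropic, which gives the first inequality. The second is the first for the complement of $I$.
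\end{proof}

\section{Castling and admissible points}\label{s3}

\begin{prop}\label{reflect}
Dualization and castling take admissible pairs to admissible pairs of the same index. They take an admissible point to one with an isomorphic isotropy group in $\overline G$. Moreover, suppose that an admissible pair has the form
\[
(S'\times\Sl(W),\ \Hom(W,M)\oplus R),\qquad M\neq0\neq W.
\]
Then castling is defined: $\dim M\ge\dim W$, and $M$ is irreducible if equality holds.
\end{prop}

\begin{proof}
For dualization, replace $(v_j,\xi_j)$ by $(\xi_j,-v_j)$. This only changes the sign of $s_j$.

For castling, put $n=\dim W$, $m=\dim M$, and write $M=\bigoplus_{j\in J}M_j$. An admissible point has components $a\colon W\to M$, $b\colon M\to W$ and $z\in R\oplus R^*$. As $\mu$ vanishes on $\mathfrak{sl}(W)$, we have $ba=\gamma\cdot\mathrm{id}$, where $n\gamma=\sum_{j\in J}s_j\ne0$. So $\pi=ab/\gamma$ is a projector of rank $n$ on $M$, and $m\ge n$. The contribution of $(a,b)$ to $\mu(A)$, for $A\in\mathfrak s'$, is $\gamma\tr(A\pi)$.

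Let $H$ be the image of $S'\times(\CC^*)^k$ in $\PGl(M)\times\Gl(R)$. Then $\Gl(W)$ is a normal subgroup of $\overline G$ with quotient $H$. It acts simply transitively on the $(a,b)$ with given $\gamma$ and $\pi$. Hence the isotropy group of our point in $\overline G$ is isomorphic to that of $(\pi,z)$ in $H$.

Assume $m>n$. Take $W'=\ker\pi$, let $a'=1-\pi\colon M\to W'$, and let $b'\colon W'\to M$ be $\gamma$ times the inclusion. Then $a'b'$ is scalar. The contribution of $(a',b')$ to $\mu(A)$ is
\[
-\gamma\tr(A(1-\pi))=\gamma\tr(A\pi),
\]
so the new moment vanishes on the semisimple part. The new numbers $s_j'=\gamma\dim M_j-s_j$, $j\in J$, arise from the $s_j$ by an invertible rational linear map. The isotropy group of $(a',b',z)$ is that of $(1-\pi,z)$ in the same group $H$. No simple factor acts trivially on the new representation, so the point is admissible. The index is unchanged because $\dim\Hom(W,M)-\dim\Sl(W)=n(m-n)+1$ is symmetric in $n$ and $m-n$.

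Assume $m=n$. Then $\pi=1$, so the kernel of $H\to\Gl(R)$ lies in the isotropy group and is finite. This forces $|J|=1$. The kernel is central in $H$, and the image of $H$ in $\PGl(M)$ is then an adjoint group, so the kernel is trivial. Thus $z$ is admissible for $(S',R)$, with the same isotropy group and index.
\end{proof}

We call a simple factor $\Sl(W)$ \emph{standard} if, as an $\Sl(W)$-module, $V$ is a sum of copies of $W$, $W^*$ and $\CC$. Its \emph{multiplicity} is the total number of copies of $W$ and $W^*$.

\begin{defi}
An admissible pair is \emph{reduced} if every standard factor $\Sl(W)$ has multiplicity at least $2\dim W$.
\end{defi}

\begin{coro}\label{descent}
Every admissible pair can be made reduced by dualizations and castlings that raise neither the dimension nor the number of summands.
\end{coro}

\begin{proof}
Let $\Sl(W)$ be standard of multiplicity $m<2\dim W$. After dualizations, $V=\Hom(W,M)\oplus R$ with $\dim M=m$. By Proposition~\ref{reflect} we may castle, and this lowers $\dim V$.
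\end{proof}

No such operation is available for the other classical factors. For them the analogous inequality holds automatically, up to an error of $1$.

\begin{lemm}\label{special}
Let $(S,V)$ be admissible and $n=\dim W\ge7$. Assume that $S$ has a simple factor of one of the following kinds.
\begin{enumerate}
\item It is $\Spin(W)$ or $\Sp(W)$, and $V$ is a sum of $m$ copies of $W$ and a trivial module.
\item It is $\Sl(W)$, and $V$ is a sum of $m$ copies of $W$ or $W^*$, of one copy of $\Sym^2W$, $\Lambda^2W$ or their duals, and of a trivial module.
\end{enumerate}
Then $m\ge n-1$.
\end{lemm}

\begin{proof}
After dualizations no duals occur. Let $v_a\in W$ and $\xi_a\in W^*$, $a=1,\dots,m$, be the components of an admissible point in the copies of $W$ and their duals. For a bilinear form $y$ on $W$ with $y(u',u)=\eps y(u,u')$, $\eps=\pm1$, put
\[
A_{u,u'}(w)=y(u',w)u-\eps y(u,w)u',\qquad\beta(u,u')=\sum_a\xi_a(u)y(v_a,u').
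\]
The endomorphism $A_{u,u'}$ has trace zero and annihilates $y$. We claim that, for a suitable $y$,
\begin{equation}\label{beta}
\beta(u',u)=\eps\beta(u,u').
\end{equation}
In case (1) let $y$ be the invariant form. Then \eqref{beta} is the equation $\mu(A_{u,u'})=0$.

In case (2) the point has two further components $X\colon W^*\to W$ and $Y\colon W\to W^*$, with $X^t=\eps X$ and $Y^t=\eps Y$. We pair them by $\frac12\tr(XY)$ and put $y(u,u')=(Yu)(u')$. The moment equation is
\[
XY+\sum_av_a\otimes\xi_a=\gamma\cdot\mathrm{id}.
\]
Taking traces shows that $n\gamma$ is a nontrivial integral combination of the $s_j$, so $\gamma\ne0$. Now $\beta$ is the form attached to $\gamma Y-YXY$, and \eqref{beta} follows.

By \eqref{beta}, the image of the map
\[
W\to\CC^m\oplus\CC^m,\qquad u\mapsto\bigl((\xi_a(u))_a,(y(v_a,u))_a\bigr)
\]
is isotropic for a nondegenerate bilinear form. So its kernel has dimension at least $n-m$. Suppose that the kernel contains independent vectors $u,u'$. Then $A=A_{u,u'}$ annihilates all $v_a$ and $\xi_a$.

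In case (1), $A$ is nonzero, which contradicts admissibility. In case (2) we have $XYu=\gamma u$ and $XYu'=\gamma u'$. Hence $Yu\ne0$ and $A\ne0$. For $\theta\in W^*$,
\[
AX\theta=\gamma\bigl(\eps\theta(u')u-\theta(u)u'\bigr)=-XA^t\theta.
\]
So $A$ annihilates $X$ as well as $Y$, and we have the same contradiction.
\end{proof}

\section{The dimension of a reduced pair}\label{s4}

This section is devoted to the following result.

\begin{theo}\label{bound}
A reduced pair with $k$ summands and index $p$ has dimension at most $(k+p+2)^c$, for an absolute constant $c$.
\end{theo}

Put $K=k+p+2$. We write $a\lesssim b$ if $a\le K^{c'}b$ for an absolute constant $c'$. We may assume that $S$ is nontrivial. Let $S_x$ be its simple factors and $r$ their number. Let $n_x$ be the least dimension of a nontrivial representation of $S_x$, and let $N=\max n_x$.

Some summand is a tensor product of at least $r/k$ nontrivial representations, so $r\le k\log_2\dim V$. On the other hand, $\dim V=\dim G+p\le rN^2+K$. Together these give
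\begin{equation}\label{crude}
\dim V\lesssim N^{2.01},\qquad r\lesssim N^{0.01}.
\end{equation}
It is therefore enough to prove $N\lesssim1$. We assume that $N>K^{c_0}$, for a sufficiently large absolute constant $c_0$, and derive a contradiction. Under this assumption $a\lesssim N^\alpha$ implies $a<N^{\alpha'}$ for each of the finitely many pairs of exponents $\alpha<\alpha'$ that occur below.

\subsection{The graph of large factors}

Call $x$ \emph{large} if $n_x>N^{0.9}$. By \eqref{crude}, the other factors have total dimension $\lesssim N^{1.81}$. A large factor is $\Sl(W_x)$, $\Spin(W_x)$ or $\Sp(W_x)$, with $\dim W_x=n_x$.

We use a standard consequence of Weyl's dimension formula. A nontrivial irreducible representation of such a group either has dimension at least an absolute constant times $n_x^3$, or it is $W_x$, $W_x^*$, or one of the following \emph{quadratic} representations:
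\begin{itemize}
\item $\Sym^2W_x$, $\Lambda^2W_x$, their duals, and $\mathfrak{sl}(W_x)$, for $\Sl(W_x)$;
\item $\Lambda^2W_x$ and the traceless part of $\Sym^2W_x$, for $\Spin(W_x)$;
\item $\Sym^2W_x$ and the traceless part of $\Lambda^2W_x$, for $\Sp(W_x)$.
\end{itemize}
By \eqref{crude}, no summand has dimension of order $N^{2.7}$. So $V_j=E_j\otimes M_j$, where the large factors act trivially on $M_j$ and, up to dualizing tensor factors, $E_j$ is one of
\[
\CC,\qquad W_x,\qquad W_x\otimes W_y\ \ (x\neq y),\qquad\text{a quadratic representation}.
\]
In particular there are at most $2k$ large factors. In the last two cases $\dim M_j\lesssim N^{0.21}$.

We form a graph whose vertices are the large factors. Its loops carry signs $\eta=\pm1$.
\begin{itemize}
\item A summand with $E_j=W_x\otimes W_y$ gives $\dim M_j$ edges between $x$ and $y$.
\item A summand with quadratic $E_j$ gives $\dim M_j$ loops at $x$. They have sign $+1$ in the symmetric case and $-1$ in the alternating case. If $E_j=\mathfrak{sl}(W_x)$, it gives $\dim M_j$ loops of each sign.
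\item Each factor $\Spin(W_x)$ gets one more loop of sign $+1$, and each factor $\Sp(W_x)$ one more loop of sign $-1$. We call these loops \emph{virtual}.
\end{itemize}
The virtual loops reflect the identities $\dim\SO_n=n^2-\frac12n(n+1)$ and $\dim\Sp_n=n^2-\frac12n(n-1)$, where $n$ is the size of the matrices. The graph is akin to the symmetric quivers of \cite{DW02}.

Let $a_{xy}$ be the number of edges between $x$ and $y$, and $a_{xx}$ the number of loops at $x$. Let $f_x$ be the sum of the $\dim M_j$ over the summands with $E_j=W_x$ or $W_x^*$. Put
\[
e_x=f_x+\sum_ya_{xy}n_y-2n_x.
\]

\begin{lemm}\label{e}
We have $e_x\ge-1$, and $e_x\ge0$ if there is no loop at $x$.
\end{lemm}

\begin{proof}
If there is no loop, then $S_x$ is standard and $e_x\ge0$ because the pair is reduced. If there is one loop, Lemma~\ref{special} applies. With two or more loops the claim is clear.
\end{proof}

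Let $X$ be a set of vertices and $\Sigma_X=\prod_{x\in X}S_x$. Let $I$ be the set of summands on which $\Sigma_X$ acts nontrivially, so that $\Sigma_X\subseteq S^I$. For $x\in X$ put $g_x=f_x+\sum_{y\notin X}a_{xy}n_y$. Define a quadratic and a linear form on $\QQ^X$ by
\[
q(u)=\sum_xu_x^2-\frac12\sum_{x,y}a_{xy}u_xu_y,\qquad
L(u)=\sum_xg_xu_x+\frac12\sum_x\ \sum_{\text{loops at }x}\eta\,u_x.
\]
Counting dimensions gives
\begin{equation}\label{count}
\dim V_I-\dim\Sigma_X=\alpha-\zeta-q(n)+L(n).
\end{equation}
Here $n=(n_x)_{x\in X}$, and $\alpha$ is the number of special linear factors in $X$. The number $\zeta$ counts the copies of $\mathfrak{sl}(W_x)$ and of the two traceless parts in $V_I$, so it is at most the number of loops.

First let $X$ be the set of all vertices. Then the left side of \eqref{count} is $\lesssim N^{1.81}$, the loops contribute $\lesssim N^{1.21}$ in absolute value to $\zeta$ and to $L(n)$, and
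\[
-q(n)+\sum_xf_xn_x=\frac12\sum_xn_x(e_x+f_x).
\]
By Lemma~\ref{e} each term of the last sum is at least $-N$. Dividing by $n_x$, we obtain
\begin{equation}\label{small}
|e_x|\lesssim N^{0.91},\qquad f_x\lesssim N^{0.91}\qquad\text{for all large }x.
\end{equation}

\subsection{An affine subgraph}

We call the following graphs \emph{affine}, cf.~\cite{HPR80}. Each has a positive vector $\delta$ with $\sum_ya_{xy}\delta_y=2\delta_x$.
\begin{enumerate}
\item[(a)] A cycle of length at least $2$, with $\delta=1$.
\item[(b)] A tree of type $\tilde D$ or $\tilde E$, with $\delta$ the minimal imaginary root.
\item[(c)] A path with a loop at each end, with $\delta=1$.
\item[(d)] A path with a loop at one end and two extra leaves attached to the other end. Here $\delta=2$ on the path and $\delta=1$ on the leaves.
\end{enumerate}
In (c) and (d) the path may be a single vertex. In all cases $\delta_x\le6$, and there is a vertex $x_*$ with $\delta_{x_*}=1$ whose deletion leaves no affine subgraph.

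A connected graph without affine subgraphs is a tree with at most one loop. If it has no loop, it is a Dynkin diagram. Otherwise it is a path with the loop at one end. In both cases the matrix $2-a$ is invertible, and the entries of its inverse are at most $30$ times the number of vertices.

Call $x$ \emph{huge} if $n_x>N^{0.95}$.

\begin{lemm}
There is an affine subgraph all of whose vertices are huge.
\end{lemm}

\begin{proof}
Let $x$ be huge and $y$ large but not huge. By \eqref{small},
\[
a_{xy}n_y\le a_{xy}n_x\le2n_y+e_y\lesssim N^{0.95}.
\]
Hence $|2n_x-\sum_{y\text{ huge}}a_{xy}n_y|\lesssim N^{0.95}$. If the lemma were false, inverting $2-a$ on the huge vertices would give $N\lesssim N^{0.95}$.
\end{proof}

From now on $X$ is the vertex set of such a subgraph, and $I,g_x,q,L$ refer to this $X$.

Multiply the definition of $e_x$ by $\delta_x$ and sum over $X$. The edges and loops of the subgraph cancel against the terms $2n_x$. Any further edge or loop within $X$ would contribute more than $N^{0.95}$, which \eqref{small} forbids. So the subgraph is the full subgraph on $X$, and
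\begin{equation}\label{level}
\sum_{x\in X}\delta_xg_x=\sum_{x\in X}\delta_xe_x,\qquad F:=\sum_{x\in X}g_x\lesssim N^{0.91}.
\end{equation}

\begin{lemm}\label{L}
$L(\delta)=0$.
\end{lemm}

\begin{proof}
By \eqref{level} and Lemma~\ref{e}, $|e_x|\lesssim1+F$ on $X$. Write $n=t\delta+\beta$ with $t=n_{x_*}$. Then $\beta_{x_*}=0$ and $(2-a)\beta=g-e$ on $X$. Inverting $2-a$ on $X\ssm\{x_*\}$ gives $|\beta_x|\lesssim1+F$. Since $q(n)=q(\beta)$, formula \eqref{count} yields
\[
|\dim V_I-\dim\Sigma_X-tL(\delta)|\lesssim(1+F)^2.
\]
The factors of $S_I$ outside $X$ act with finite kernel on the multiplicity spaces of the $\Sigma_X$-module $V_I$. These have total dimension $\lesssim1+F$, so those factors have total dimension $\lesssim(1+F)^2$. By Lemma~\ref{sub},
\[
0\le\dim V_I-\dim\Sigma_X\lesssim(1+F)^2.
\]
Hence $t|L(\delta)|\lesssim(1+F)^2$.

The loops contribute $0$ or $\pm1$ to the integer $L(\delta)$. If $L(\delta)\ne0$, then $|L(\delta)|\ge\max(1,F-1)\ge(1+F)/3$. This gives $N^{0.95}<t\lesssim1+F\lesssim N^{0.91}$, which is impossible.
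\end{proof}

\subsection{Exclusion of the affine graphs}

We begin with (c) and (d). We shall show that
\begin{equation}\label{goal}
L(n)\le q(n)\qquad\text{and}\qquad|I|+\zeta>\alpha.
\end{equation}
Then \eqref{count} gives $\dim V_I<\dim\Sigma_X+|I|$, contrary to Lemma~\ref{sub}. Let $n_0,\dots,n_\ell$ be the dimensions along the path, with a loop at $n_0$, and put $d_i=n_i-n_{i-1}$. Let $\nu$ be the number of virtual loops in $X$.

\subsubsection{Case (c)}
Here $q(n)=\frac12\sum d_i^2$. By Lemma~\ref{L} there are two possibilities. Either $F=0$ and the loops have opposite signs, so that $L(n)=\pm\frac12(n_\ell-n_0)$. Or $F=1$ and both signs are $-1$, so that $L(n)=n_i-\frac12(n_0+n_\ell)$ for some $i$. In both cases $L(n)=\frac12\sum\pm d_i\le q(n)$.

We have $\alpha=\ell+1-\nu$. If $\ell\ge1$, then $|I|=\ell+F+2-\nu>\alpha$. If $\ell=0$, then $|I|>\alpha$ unless $S_x=\Sl(W_x)$ and $I$ consists of a single summand giving both loops. In that case $F=0$, so the signs are opposite. The summand is then $\mathfrak{sl}(W_x)$, and $\zeta=1$. This proves \eqref{goal}.

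\subsubsection{Case (d)}
By Lemma~\ref{L}, the loop has sign $-1$, and $F=1$ is carried by one of the leaves. Let $u$ be the dimension at this leaf and $u'$ that at the other. Put $w=u-n_\ell/2$ and $w'=u'-n_\ell/2$. Then
\[
q(n)=\frac12\sum d_i^2+w^2+w'^2,\qquad L(n)=u-\frac{n_0}2=w+\frac12\sum d_i.
\]
So $L(n)-q(n)\le\frac14$. This difference is an integer by \eqref{count}, hence it is at most $0$. Finally $\alpha=\ell+3-\nu$ and $|I|=(\ell+2)+1+(1-\nu)=\alpha+1$. This proves \eqref{goal}.

\medskip
In cases (a) and (b), Lemma~\ref{L} gives $F=0$. By \eqref{level} and Lemma~\ref{e}, $e=0$ on $X$. So $n=t\delta$ with $t>N^{0.95}$, and all factors in $X$ are standard. We show that the component $z\in V_I\oplus V_I^*$ of an admissible point has infinite isotropy in $\Sigma_X\times(\CC^*)^I$, which is a contradiction.

\subsubsection{Case (b)}
As the graph is a tree, we can replace some $W_x$ by their duals so that $V_I=\Rep(Q,t\delta)$ for an orientation $Q$ of it. The moment equations make $z$ a module over the deformed preprojective algebra $\Pi^\lambda$ of \cite{CBH98}. Here $\lambda_xn_x$ is the signed sum of the $s_j$ over the edges at $x$. The $s_j$ are independent and $Q$ is a tree, so the only rational relation among the $\lambda_x$ is $\lambda\cdot\delta=0$.

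Taking traces shows that the dimension vector of any finite dimensional $\Pi^\lambda$-module is orthogonal to $\lambda$. It is therefore a multiple of $\delta$. Let $\Pi$ be the image of $\Pi^\lambda$ in the endomorphisms of $\bigoplus W_x$, and let $\epsilon$ be the idempotent of $x_*$. The module $\Pi/\Pi\epsilon\Pi$ vanishes at $x_*$, so it is zero. Thus $\Pi$ is Morita equivalent to $\epsilon\Pi\epsilon$, and $z$ corresponds to the $t$-dimensional module $W_{x_*}$.

Since $\lambda\cdot\delta=0$, the algebra $\epsilon\Pi^\lambda\epsilon$ is commutative \cite[Thm.~0.1, 0.4]{CBH98}. A module of dimension at least $2$ over a commutative algebra has a nonscalar endomorphism. Hence so has $z$. The traceless parts of this endomorphism and the differences of its scalar parts give a nonzero element of the Lie algebra of $\Sigma_X\times(\CC^*)^I$ that annihilates $z$.

\subsubsection{Case (a)}
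Let the cycle have length $\ell$. If $\ell=2$ and both edges come from one summand, with $\dim M_j=2$, we split this summand by a basis of $M_j$. We choose the basis so that both contributions to $s_j\neq0$ are nonzero.

Going round the cycle and replacing spaces by their duals where necessary, we can write $z$ as a family of maps
\[
X_i\colon W_i\to W_{i+1},\qquad Y_i\colon W_{i+1}\to W_i,\qquad\tr(Y_iX_i)\ne0\qquad(i=1,\dots,\ell).
\]
All spaces have dimension $t$, and $W_{\ell+1}$ is $W_1$ or $W_1^*$. We choose the signs of the $Y_i$ so that the $i$th edge contributes $X_iY_i$ to the moment at $W_{i+1}$ and $-Y_iX_i$ at $W_i$.

Let $B_i$ be the traceless part of $Y_iX_i$, and let $B_{\ell+1}$ be the operator induced by $B_1\in\mathfrak{sl}(W_1)$ on $W_{\ell+1}$. The moment equations say that $B_{i+1}$ is the traceless part of $X_iY_i$. It follows that
\[
B_{i+1}X_i=X_iB_i,\qquad B_iY_i=Y_iB_{i+1}.
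\]
So $(B_1,\dots,B_\ell)$ annihilates $z$. If it is nonzero, we are done. Otherwise each $X_i$ is invertible and $Y_i$ is a multiple of $X_i^{-1}$.

The isotropy group of $z$ in $\prod\Gl(W_i)$ is then that of $b=X_\ell\cdots X_1$ in $\Gl(W_1)$. If $b$ is an endomorphism, this group has dimension at least $t$. If $b$ is a bilinear form, it has dimension at least $\lfloor t/2\rfloor$. Indeed, the coefficients of the polynomial $\det(b+ub^{\top})/\det b$ in $u$ include $\lfloor t/2\rfloor$ independent invariants of $b$, so all orbits have at least this codimension. Passing to $\Sigma_X$ imposes one determinant condition. The isotropy group of $z$ in $\Sigma_X$ is therefore infinite.

This completes the proof of Theorem~\ref{bound}.\qed

\subsection{Proof of the main results}

A pair as in Theorem~\ref{general} is admissible by Lemma~\ref{exists}. Corollary~\ref{descent} leads to a reduced pair with the same index and at most $k$ summands, and Theorem~\ref{bound} bounds its dimension. There are finitely many admissible pairs of bounded dimension. This proves Theorem~\ref{general}. Theorem~\ref{main} follows by Lemma~\ref{sat}.

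The operations change only special linear factors, and $\dim S\le\dim V$ for the reduced pair. This gives the first part of Corollary~\ref{cor}. By Lemma~\ref{exists} and Proposition~\ref{reflect}, the isotropy group of a point of $V\ssm D$ occurs as an isotropy group in $V'\oplus V'^*$ for one of finitely many pairs $(S',V')$. The finite isotropy groups of an algebraic action have bounded order. This gives the second part.\qed

\section{Linear free divisors in quiver representation spaces}\label{s5}

Let $Q$, $\d$ and $T$ be as in Theorem~\ref{poset}, so that $\End T=\CC$ and $\Ext^1(T,T)=0$. A \emph{basic tilting module} is a sum of $k+1$ pairwise nonisomorphic indecomposables that has no self-extensions. The dimension vectors of its summands form a basis of $\ZZ^{Q_0}$ \cite{HR82}. We write
\[
\langle X,Y\rangle=\dim\Hom(X,Y)-\dim\Ext^1(X,Y)
\]
for the Euler form, which depends only on dimension vectors, and $\mathbf e_x$ for the basis vectors of $\ZZ^{Q_0}$. We use two known results.

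The first is due to Schofield \cite{Sch91}; see also \cite{BM06}. The category $T^\perp$ of all $X$ with $\Hom(T,X)=0=\Ext^1(T,X)$ is equivalent to the category of representations of a quiver with $k$ vertices and no oriented cycles. Its simple objects $E_1,\dots,E_k$ correspond to the irreducible components of the discriminant. The reduced equation $c_j$ of the $j$th component transforms by the character $\prod_x\det(g_x)^{\langle\mathbf e_x,E_j\rangle}$.

The second is \cite[Lem.~4.1]{HR82}. If $X$ and $Y$ are indecomposable and $\Ext^1(Y,X)=0$, then every nonzero map $X\to Y$ is injective or surjective.

Up to a constant, $\Delta=\prod c_j^{m_j}$ with all $m_j\ge1$. The character of $\Delta$ is the determinant of the action on $\Rep(Q,\d)$. Its exponent at $x$ is $\langle\mathbf e_x,\d\rangle-\langle\d,\mathbf e_x\rangle$. Comparing characters gives
\begin{equation}\label{weight}
\langle X,T\rangle-\langle T,X\rangle=\sum_jm_j\langle X,E_j\rangle\qquad\text{for all }X.
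\end{equation}

\begin{proof}[Proof of Theorem~\ref{poset}]
Assume that the $B_i$ exist. As $\End T=\CC$, we have $\Hom(T,B_i)=0$. So the left side of \eqref{weight} equals $1$ for $X=B_i$.

Let $g_t$ act by $t$ on $B_i$ and by $1$ on a vector space complement. Since $B_i$ is a subrepresentation, $g_tT$ depends polynomially on $t$. From $c_j(g_tT)=t^{\langle B_i,E_j\rangle}c_j(T)$ we get $\langle B_i,E_j\rangle\ge0$. The linear form $\langle-,E_j\rangle$ is nonzero and vanishes on $\d$. So for each $j$ it is positive on some $B_i$. Now \eqref{weight} gives $m_j=1$.

Conversely, assume that all $m_j=1$. Let $B_i$ be the projective cover of $E_i$ in $T^\perp$. Then $\langle B_i,E_j\rangle=\delta_{ij}$, and \eqref{weight} gives $\langle B_i,T\rangle=1$. So there is a nonzero map $\varphi\colon B_i\to T$, and it is injective or surjective. Accordingly $\Ext^1(B_i,T)$ is a quotient of $\Ext^1(T,T)$ or of $\Ext^1(B_i,B_i)$, and vanishes. Hence $\dim\Hom(B_i,T)=1$, and $T\oplus\bigoplus B_i$ is a basic tilting module.

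Suppose that $\varphi$ is surjective. Its kernel $C$ is nonzero, and the exact sequence
\[
0\to\End T\to\Hom(B_i,T)\to\Hom(C,T)\to\Ext^1(T,T)=0
\]
shows that $\Hom(C,T)=0$. We claim that $C$ is projective. This contradicts the sincerity of $T$.

If $T$ is projective, then it belongs to the only source of $Q$, and the $B_i$ are the other indecomposable projectives. The claim then holds because $\CC Q$ is hereditary. If $T$ is not projective, then $\Hom(T,\CC Q)=0$. The universal extension
\[
0\to\CC Q\to B\to T^s\to0,\qquad s=\dim\Ext^1(T,\CC Q),
\]
lies in $T^\perp$ and satisfies $\Hom(B,X)=\Hom(\CC Q,X)$ for $X\in T^\perp$. So $B$ is a projective generator of $T^\perp$, and $B_i$ is a summand of $B$. The map $C\to T^s$ is zero. Hence $C\subseteq\CC Q$, which proves the claim.

Thus the $B_i$ are subrepresentations of $T$. Finally, $\Hom(B_i,B_j)$ embeds in the line $\Hom(B_i,T)$. It is therefore spanned by the inclusion if $B_i\subseteq B_j$, and it is zero otherwise. This identifies the endomorphism algebra.
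\end{proof}

\begin{exem}
Take the star quiver of \cite[Ex.~5.3]{GMNS09}, whose divisor is defined by the maximal minors of an $n\times(n+1)$ matrix. The $B_i$ are the subrepresentations generated by the columns. For $n\ge2$ the poset is an antichain with a greatest element added.
\end{exem}

\begin{proof}[Proof of Theorem~\ref{quiver}]
We may assume that $\d$ is sincere. Then $Q$ has no oriented cycles, since these would give nonconstant invariants. It has $k+1$ vertices, and it is a tree by \cite[Thm.~1.1]{GMS11}. There are finitely many such quivers and finitely many posets with $k+1$ elements. So we fix $Q$ and the isomorphism type of the poset in Theorem~\ref{poset}. We may assume that $Q$ is not a Dynkin quiver, as those have finitely many roots.

Let $T$ and $T'$ be the general representations of two roots with this poset. The two tilting modules have isomorphic endomorphism algebras, with $T$ and $T'$ corresponding to the greatest element. By \cite{Hap88}, there is an autoequivalence of the bounded derived category $D^b(\CC Q)$ that takes $T$ to $T'$.

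After a shift, this autoequivalence preserves the Auslander--Reiten component $\ZZ Q$ that contains the projectives. The induced automorphism of $\ZZ Q$ determines the action on dimension vectors. The powers of the translation $\tau$ have finite index in the automorphism group of $\ZZ Q$. So, up to sign, the dimension vectors of all possible $T'$ lie in finitely many orbits of the Coxeter transformation. A module without self-extensions is determined by its dimension vector. Hence the $T'$ lie in finitely many $\tau$-orbits of modules.

Each such orbit is either finite, or all but finitely many of its members are sincere. See \cite[Ch.~IX]{ASS06} for preprojective and preinjective modules and \cite{Ker96} for regular modules over wild quivers; regular modules over tame quivers are periodic. If $X$ and $\tau X$ are both sincere, their dimension vectors are linked by $k+1$ reflections at sinks, one at each vertex. All intermediate vectors are sincere, so these reflections are proper castlings. Each orbit therefore meets only finitely many classes.
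\end{proof}

\section{Examples of linear free divisors}\label{s6}

\subsection{Orthogonal factors}

The following representation was shown to have an open orbit with finite isotropy in \cite[\S2.2]{BGM17}. It is a reductive counterpart of \cite[Ex.~5.1]{GMNS09}.

\begin{exem}\label{so}
Let $n=k+1\ge7$, and let $\Gl_1\times\dots\times\Gl_{n-1}\times\SO_n$ act on
\[
V=\bigoplus_{j=1}^{n-1}\Hom(\CC^j,\CC^{j+1}).
\]
For $(A_1,\dots,A_{n-1})\in V$ put $P_j=A_{n-1}\cdots A_j$ and $f_j=\det(P_j^tP_j)$. The $f_j$ are relative invariants of total degree $\sum_j2j(n-j)=\dim V$.

Outside a set of codimension $2$ all $A_j$ are injective, and $V$ maps smoothly to the flag variety of $\CC^n$. There the $f_j$ define the pull-backs of the Gram determinants of the flag. These are reduced and coprime, because they lift to the leading principal minors of $g^tg$ on $\Gl_n$, and $g\mapsto g^tg$ is a submersion. So $\Delta$ is a constant multiple of the reduced polynomial $f_1\cdots f_{n-1}$. It defines a reductive linear free divisor with $k$ components.

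Every equivalent pair has index $0$ and a factor $\Spin_{k+1}$. Its dimension is therefore at least $k(k+1)/2$.
\end{exem}

\subsection{Distinguished nilpotent orbits}

Let $\mm$ be a simple Lie algebra and $(e,h,f)$ an $\mathfrak{sl}_2$-triple with $e$ distinguished. Let $\mm=\bigoplus\mm_i$ be the grading defined by $h$. Then $\dim\mm_0=\dim\mm_2$ \cite[Ch.~8]{CM93}. The connected subgroup of the adjoint group with Lie algebra $\mm_0$ is reductive. It has finitely many orbits on $\mm_2$ \cite{Vin76}, and the orbit of $e$ is open.

\begin{prop}
The complement of the orbit of $e$ in $\mm_2$ is a reductive linear free divisor.
\end{prop}

\begin{proof}
Write $\Delta=\prod f_j^{m_j}$ with the $f_j$ irreducible and distinct. Let $\chi_j$ be the character of $\mm_0$ attached to $f_j$. As the generic isotropy is finite, the $\chi_j$ span the space of all characters of $\mm_0$.

Let $x$ lie in the dense orbit of $\{f_i=0\}$, so that its annihilator in $\mm_0$ is a line. By the graded Jacobson--Morozov theorem, $x$ belongs to a triple $(x,h',y)$ with $h'\in\mm_0$; if $x=0$, take $h'=y=0$. Then $\lambda=h-h'$ annihilates $x$. It is nonzero, since otherwise the orbit of $x$ would be open.

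The element $\lambda$ is semisimple with integer eigenvalues, and $h'=[x,y]$ is orthogonal to it for the Killing form $\kappa$. So $\kappa(h,\lambda)=\kappa(\lambda,\lambda)>0$. Thus some character of $\mm_0$ is nonzero on $\lambda$. For $j\ne i$ we have $f_j(x)\ne0$, hence $\chi_j(\lambda)=0$. Therefore $w=\chi_i(\lambda)\ne0$.

The map $\mm_0\to\mm_2$, $A\mapsto[A,x]$, commutes with $\lambda$. Its kernel $\CC\lambda$ has weight $0$. Its cokernel is the normal line to $\{f_i=0\}$, which has weight $w$. So
\[
w=\tr_{\mm_2}\lambda-\tr_{\mm_0}\lambda=\sum_jm_j\chi_j(\lambda)=m_iw,
\]
and $m_i=1$.
\end{proof}

The orbits $G_2(a_1)$, $F_4(a_3)$ and $E_8(a_7)$ give the three irreducible divisors of dimensions $4$, $12$ and $40$. The orbit $E_7(a_5)$ gives a divisor with two components in $(\CC^2\otimes\CC^3\otimes\CC^3)\oplus\CC^3$. Its generic isotropy group is the symmetric group on three letters, whereas that of a quiver divisor is trivial. By Proposition~\ref{reflect}, it is not equivalent to any divisor arising from a quiver.

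\end{document}
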